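\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theorem}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corollary}[propo]{Corollary}
\newtheorem{fact}[propo]{Fact}
\newtheorem{definition}[propo]{Definition}

\def\reals{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\F{\mathcal{F}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\normal{{\sf N}}
\def\I{{\sf I}}
\def\ve{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rad}{rad}

\title{The minimax risk of polynomial time estimators\\ for convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how close a polynomial time estimator can come to the minimax risk when a Gaussian mean lies in a polytope given by its inequalities. Assuming that NP has no randomized subexponential time algorithms, we show that the best achievable factor is $\Theta(\log m)$ for symmetric polytopes defined by $m$ pairs of hyperplanes, and $n^{\Theta(1)}$ for general polytopes in $\reals^n$, even those with $O(n)$ facets. Thus no efficient estimator improves on the order of the guarantee that Javanmard and Zhang proved for truncated series estimators, and without symmetry no efficient estimator is nearly minimax. The lower bounds place no restriction on the form of the estimator and use no average case assumption. We prove them by encoding a Boolean formula as a thin polytope, a \emph{needle}, whose axis is determined by the satisfying assignment. One ingredient may be useful elsewhere: a linear hash family with logarithmic seed length whose polynomially small collision probability is certified by a linear program of polynomial size.
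\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks whether there is an efficient, general purpose way to estimate a vector under linear inequality constraints with nearly minimax risk. Under a standard worst case complexity assumption, we show that there is none. For symmetric constraints, we determine the unavoidable loss up to a constant factor.

Suppose that we observe a point of a known convex set $X\subseteq\reals^n$ in Gaussian noise. Javanmard and Zhang~\cite{jz} proved that if $X$ is a symmetric polytope with $m$ pairs of facets, then projecting the observation onto a suitable subspace is within a factor $O(\log m)$ of minimax. They presented this as a step towards arbitrary convex bodies, noted that such truncated series estimators fail without symmetry, and raised the question of efficient computation. The statistical part of this program is now complete, since Neykov~\cite{n-23} characterized the minimax risk of every convex set up to constants. His estimator, however, searches through exponentially large packings. A polytope is a very favorable case for an efficient substitute: we can optimize over it, project onto it and sample from it in polynomial time.

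\smallskip
\noindent{\bf Example.} Let $x_i=f(t_i)$ be the values of an unknown bounded function at $n$ design points. A Lipschitz condition on $f$ confines $x$ to a symmetric polytope. Nonnegativity, monotonicity along a partial order, or convexity in one variable confine it to a polytope that is not symmetric. A practitioner would like to hand any list of such constraints to one program and receive a nearly optimal estimate. Constrained least squares accepts any list, but can miss the minimax risk by a polynomial factor~\cite{pn}. We show that every polynomial time program has this defect. On our polytopes, twenty independent observations suffice for mean squared error $1/18$, whereas an efficient program needs $n^{\Omega(1)}$ of them.
\smallskip

Both lower bounds follow one plan. From a formula with a unique satisfying assignment we build a polytope that lies within distance $\delta$ of a line and contains a point of that line of norm about one. We call it a \emph{needle}. Statistically it is one dimensional, so a nearly minimax estimator must locate its axis from a very noisy observation. Pure noise imitates such an observation with a probability that is not too small. Running the estimator repeatedly on pure noise therefore solves the formula (Theorem~\ref{thm:reduction}).

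Most of the work is in constructing needles. It is not enough that the diameter be hard to approximate. Partial and approximate solutions would give the polytope many long directions, and hence a large minimax risk. For general polytopes (Theorem~\ref{thm:general}), we let the points of $X$ describe locally consistent distributions of hash values of an assignment. The squared norm is then a collision probability, and we design a hash whose collision bound survives when only local consistency is known. Symmetric polytopes cannot express nonnegativity and need another idea (Theorem~\ref{thm:symmetric}). There, $2^{O(L)}$ symmetric constraints force a function to be Fourier sparse in each of its arguments up to squared error $O(1/L)$. An agreement argument then assembles the large Fourier coefficients into one solution. Neither construction uses the PCP theorem.

\subsection{Related work}

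Truncated series estimators are nearly minimax on orthosymmetric quadratically convex sets~\cite{dlm} and on symmetric polytopes~\cite{jz}. Efficient estimators that lose only logarithmic factors are known for linear images of the $\ell_1$ ball~\cite{z-13}, for intersections of centered ellipsoids and slabs~\cite{jn}, for type-2 bodies on which quadratic forms can be approximately maximized~\cite{n-25}, and for balls of symmetric norms~\cite{n-26}. Least squares is within $O(\sqrt n\log^3 n)$ of minimax on every bounded convex set~\cite[Section~2.1]{pn}.

The closest negative result that we know is in an appendix of~\cite{n-25}. It argues, from the low degree conjecture for planted submatrix recovery, that an efficiently computable gauge does not suffice for nearly minimax estimation. Average case conjectures of this kind underlie most computational lower bounds in statistics; see for example~\cite{br-13}. The lower bound of~\cite{zwj} uses a worst case assumption, but concerns a nonconvex set and estimators that are required to be sparse. Blanc, Koch, Strassle and Tan~\cite{bkst} derived tradeoffs for PAC learning from the hardness of NP by guessing the labels of a small sample. Our use of pure noise is a Gaussian form of their idea. Their concept classes are defined through the solutions of NP problems, while our parameter set must be convex and must be written down without knowing a solution.

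The hardness of quadratic maximization over polytopes was studied in~\cite{bero,brieden}. Recently Bhattiprolu~\cite{bh} obtained a factor $2^{\log^{1-\ve}n}$ for the radius of a section of the $\ell_1$ ball, under randomized quasipolynomial reductions. These results concern the optimal value, whereas we need to control all long vectors.

We also borrow several techniques. Locally consistent distributions come from the Sherali--Adams hierarchy~\cite{sa}. Our hash combines random folding, as in the sum-check protocol~\cite{lfkn}, with a backtracking walk like that of noisy binary search~\cite{frpu}. Sign vectors were used to tell sparse vectors from spread ones in the hardness proofs of~\cite{grsw,brs}, and the tail estimate we need is a special case of one by Montgomery-Smith~\cite{ms}. Our agreement lemma adapts an argument of Chiesa, Manohar and Shinkar~\cite{cms}.

\section{Preliminaries}

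\subsection{Notations and definitions}

We write $\|\cdot\|$ for the Euclidean norm, $B_2(r)$ for the ball of radius $r$ about the origin, $\rad(X)=\max_{x\in X}\|x\|$, and $[d]=\{1,\ldots,d\}$. A polytope is a nonempty bounded set $\{x:Ax\le b\}$, presented by rational $A$ and $b$. As in~\cite{jz}, $\F^{m,n}_\infty$ is the family of symmetric polytopes $\{x:\|Ax\|_\infty\le1\}$ with $A$ of size $m\times n$. Expectations and densities over finite sets refer to the uniform distribution. We use the Schwartz--Zippel bound: a nonzero polynomial of degree $k$ over a field of size $q$ vanishes on at most a fraction $k/q$ of the points.

\subsection{Minimax risk}

We observe $y=x+\xi$, where $x\in X$ and $\xi\sim\normal(0,\sigma^2\I)$. For an estimator $M$, let
\[
R(M,X,\sigma)=\sup_{x\in X}\E\|M(y)-x\|^2,\qquad R(X,\sigma)=\inf_M R(M,X,\sigma).
\]
Restricting $M$ to orthogonal projections gives the truncated series risk $R_T(X,\sigma)\ge R(X,\sigma)$.

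An \emph{efficient estimator} is a randomized polynomial time algorithm whose input consists of the inequalities of $X$, a rational $\sigma>0$, and $y$ rounded to a polynomial number of binary places. Its output need not lie in $X$. It \emph{has ratio $\rho$ on $X$} if $R(M,X,\sigma)\le\rho\,R(X,\sigma)$ for all rational $\sigma>0$.

\subsection{Complexity assumptions}

All formulas are in 3-CNF. Our main assumption says that NP does not have randomized subexponential time algorithms. It is implied by the randomized exponential time hypothesis.
\begin{quote}
{\bf (H)} For some $0<\gamma<1$, no bounded error randomized algorithm decides the satisfiability of formulas of length $N$ in time $O(2^{N^\gamma})$.
\end{quote}
We use two known results. The first is obtained by adding random parity constraints and writing them in 3-CNF with uniquely determined auxiliary variables.

\begin{fact}[Valiant and Vazirani~\cite{vv}]\label{fact:vv}
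A randomized polynomial time algorithm maps a formula $\varphi_0$ of length $N$ to a formula $\varphi$ with $O(N^2)$ variables and length between $N$ and $O(N^3)$. Every satisfying assignment of $\varphi$ restricts to one of $\varphi_0$. If $\varphi_0$ is satisfiable, then with probability $\Omega(1/N)$ the formula $\varphi$ has exactly one satisfying assignment.
\end{fact}

\begin{fact}[Drucker~\cite{drucker}]\label{fact:drucker}
Suppose that for some $\ve>0$, a randomized polynomial time algorithm finds a satisfying assignment of every satisfiable formula of length $N$ with probability at least $2^{-N^{1-\ve}}$. Then ${\rm NP}\subseteq{\rm coNP/poly}$, and so the polynomial hierarchy collapses.
\end{fact}

\subsection{Needles}

\begin{definition}
Let $\varphi$ have at most one satisfying assignment. A polytope $X$ is a \emph{$\delta$-needle for $\varphi$} if the following holds. When $\varphi$ is unsatisfiable, $X\subseteq B_2(\delta)$. When $\varphi$ is satisfiable, there is $u\in X$ with $1\le\|u\|^2\le2$ and $X\subseteq\reals u+B_2(\delta)$.
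\end{definition}

\section{Main results}

\begin{theorem}\label{thm:main}
Assume {\rm(H)}. There is a constant $c>0$ for which the following hold.
\begin{enumerate}
\item[(a)] No efficient estimator has ratio $c\ln m$ on all $X\in\F^{m,n}_\infty$ with $m$ sufficiently large.
\item[(b)] No efficient estimator has ratio $n^c$ on all polytopes in $\reals^n$ given by at most $3n+1$ inequalities, with $n$ sufficiently large.
\end{enumerate}
Part (b) also holds, with $c=1/200$, if {\rm(H)} is replaced by ${\rm NP}\not\subseteq{\rm coNP/poly}$.
\end{theorem}

By the bound for least squares quoted above, part (b) is optimal apart from the value of the exponent. Part (a) is matched by the next proposition. It is a variant of the result of Juditsky and Nemirovski~\cite{jn}, and we prove it by their method in Appendix~\ref{app:upper}.

\begin{propo}\label{pro:upper}
There is an efficient linear estimator with ratio $O(\log(2m))$ on every $X\in\F^{m,n}_\infty$.
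\end{propo}

Theorem~\ref{thm:main} rests on three results. The first turns a good estimator for a needle into a satisfiability test. The other two construct needles.

\begin{theorem}\label{thm:reduction}
Let $X$ be a $\delta$-needle for $\varphi$. Then $R(X,\sigma)\le R_T(X,\sigma)\le\sigma^2+\delta^2$. Suppose further that $\varphi$ is satisfiable and $R(M,X,\sigma)\le1/18$. Draw $\xi\sim\normal(0,\sigma^2\I)$, and let $x$ maximize $\langle M(\xi),\cdot\rangle$ over $X$. Then
\[
\PP\{\|x\|\ge1/2\}\ge\tfrac14\,e^{-2/\sigma^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:general}
Fix an even integer $\ell\ge4$. Let $S$ be a sufficiently large power of two, and let $\eta=S^{-(\ell^2-3\ell-2)/2}$. From a formula $\varphi$ on $S$ variables one can construct, in deterministic polynomial time, a polytope $X\subseteq\reals^n$ that contains the origin, is given by at most $3n+1$ inequalities, and has $S\le n\le S^{4\ell^2+6\ell+4}$. Moreover:
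\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, then $X$ contains a point $u$ with $1\le\|u\|^2\le2$.
\item[(b)] From any rational $x\in X$ with $\|x\|^2>2\eta$, a satisfying assignment can be computed in polynomial time.
\item[(c)] If $\varphi$ has exactly one satisfying assignment, then $X\subseteq[0,u]+B_2(\sqrt{2\eta})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:symmetric}
For every integer $\kappa\ge1$ there are a constant $C_\kappa$ and a randomized algorithm with the following property. Given a formula $\varphi$ of sufficiently large length $N$, it computes an integer $L=\Theta(N^{4/\kappa})$ and, in time $2^{C_\kappa L}$, a polytope $X\in\F^{m,n}_\infty$ with $2^L\le m\le2^{C_\kappa L}$. If $\varphi$ has at most one satisfying assignment, then with probability at least $1-2^{-L}$ the polytope is a $\sqrt{C_\kappa/L}$-needle for $\varphi$.
\end{theorem}

Sections~\ref{sec:lower}--\ref{sec:symmetric} prove these three theorems, and Section~\ref{sec:main} combines them.

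\section{Lower bounding the risk on a needle}\label{sec:lower}

\begin{proof}(Theorem~\ref{thm:reduction})
Projection onto $\reals u$ has variance $\sigma^2$ and squared bias at most $\delta^2$. If $\varphi$ is unsatisfiable, the zero estimator has risk at most $\delta^2$. This proves the first claim.

Let $\PP_u$ and $\PP_0$ denote the joint laws of $y$ and the coins of $M$ when the mean is $u$ and $0$, respectively. Let $\mathcal E$ be the event $\|M(y)-u\|\le1/3$. Markov's inequality gives $\PP_u(\mathcal E)\ge1/2$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\le\PP_u(\mathcal E)^2\le\PP_0(\mathcal E)\,\E_0\Big(\frac{d\PP_u}{d\PP_0}\Big)^2=\PP_0(\mathcal E)\,e^{\|u\|^2/\sigma^2}\le \PP_0(\mathcal E)\,e^{2/\sigma^2}.
\]
Since $u\in X$ and $\|u\|\ge1$, on $\mathcal E$ the maximizer satisfies
\[
\|x\|\ge\frac{\langle M(y),u\rangle}{\|M(y)\|}\ge\|u\|\,\frac{\|u\|-1/3}{\|u\|+1/3}\ge\frac12.\qedhere
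\]
\end{proof}

\section{Needles with few facets}\label{sec:general}

Here we prove Theorem~\ref{thm:general}. Write $S=2^k$ and $T=\ell k$, and let $\FF$ be the field with $q=2^{\ell+1}$ elements. Assignments are regarded as points $f\in\{0,1\}^S\subseteq\FF^S$.

\subsection{A linear hash}

Take the complete binary tree with $S$ leaves. The leaves have height $0$ and the root has height $k$. Above the root attach a path of $T$ more vertices, called the \emph{stem}. Each vertex $v$ holds a register $z_v\in\FF$. Denote the children of $v$ by $v0$ and $v1$; a missing child always holds zero. At time $0$, leaf $i$ holds $f_i$ and all other registers are zero.

A \emph{seed} is a vector $r\in\FF^T$. At step $t=1,\ldots,T$, every vertex whose height has the parity of $t$ is updated by
\begin{equation}\label{eq:update}
z_v^t=z_v^{t-1}+r_t\,z_{v0}^{t-1}+r_t^2\,z_{v1}^{t-1},
\end{equation}
and the other registers are unchanged. The hash value $H_rf\in\FF^T$ is the content of the stem at time $T$. Each $z_v^t$ is a linear form in $f$ that depends only on $r_1,\ldots,r_t$. For $0\le i\le S$, put $H^i_rf=H_r(f_1,\ldots,f_i,0,\ldots,0)$. We also write $H_r$ and $H_r^i$ for the spans of the corresponding $T$ forms.

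A \emph{walk} $\pi=(i;v_1,\ldots,v_T)$ consists of a leaf $i$, its parent $v_1$, and further vertices with $v_{t+1}$ adjacent to $v_t$. By parity, $v_t$ is updated at step $t$. The $t$-th \emph{triple} of $\pi$ is $(z^{t-1}_v,z^{t-1}_{v0},z^{t-1}_{v1})$ with $v=v_t$. Let $V_{r,\pi}$ be the span of the forms in all $T$ triples. The first triple contains $f_i$, and each later triple has a member in the span of the preceding one. Hence $\dim V_{r,\pi}\le2T+1$.

\subsection{Local measures}

The following spaces of linear forms are called \emph{views}:
\begin{equation}\label{eq:views}
H_r,\qquad H_r+H^i_{r'}+\spn(f_{j_1},f_{j_2},f_{j_3}),\qquad H_r+V_{r,\pi}.
\end{equation}
Here $r,r'$ range over seeds, $0\le i\le S$, $j_1,j_2,j_3\in[S]$, and $\pi$ ranges over walks. Repetitions in this list are kept. For a space $U$ of forms, a \emph{$U$-cell} is a nonempty subset of $\FF^S$ obtained by prescribing the values of all forms in $U$. A \emph{$U$-event} is a union of $U$-cells.

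\begin{definition}
A \emph{local measure} $\mu$ gives, for each view $U$, nonnegative weights of total at most one to the $U$-cells, so that any two views $U,U'$ give the same total weight to each $(U\cap U')$-cell.
\end{definition}

A set that is both a $U$-event and a $U'$-event is invariant under translation by $U^\perp+U'^\perp=(U\cap U')^\perp$, so it is a $(U\cap U')$-event. Therefore $\mu(E)$ is well defined whenever $E$ is an event of some view. The usual rules for measures apply to events of a common view, although there need not be an underlying measure on $\FF^S$. The key fact is that the hash works nonetheless.

\begin{propo}\label{pro:hash}
For every local measure $\nu$ and every $i\in[S]$,
\[
\E_r\,\nu\{f_i\ne0,\ H_rf=0\}\le2^T(2/q)^{(T-k)/2}=\eta/S.
\]
\end{propo}

\begin{proof}
Given $r$ and a point $f$ with $f_i\ne0$, we define a walk all of whose triples are nonzero at $f$. It starts at the parent $v_1$ of leaf $i$. Suppose that the $t$-th triple is nonzero. If $z^t_{v_t}\ne0$, let $v_{t+1}$ be the parent of $v_t$. Otherwise we say that step $t$ \emph{fails}. In that case~\eqref{eq:update} shows that some child of $v_t$ holds a nonzero value, and we let $v_{t+1}$ be the first such child. In both cases the next triple is nonzero.

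If $F$ of the $T$ steps fail, then $v_{T+1}$ has height $1+T-2F$, and at time $T$ either it or one of its children holds a nonzero value. When the stem is zero this height is at most $k+1$. Thus
\begin{equation}\label{eq:fail}
H_rf=0\quad\Longrightarrow\quad F\ge(T-k)/2.
\end{equation}

We now follow this walk under $\nu$. Let $\mathcal C_0$ consist of the single set $\{f_i\ne0\}$, and let $\mathcal C_t$ be the partition of that set according to the values of the first $t$ triples. This partition depends only on $r_1,\ldots,r_{t-1}$. The vertices $v_1,\ldots,v_t$ are constant on each $C\in\mathcal C_{t-1}$. Extend them to a walk $\pi$. Then $C$, its parts in $\mathcal C_t$, and $Z=\{H_rf=0\}$ are all events of the view $H_r+V_{r,\pi}$. Summing over the parts $C'$ of $C$, we get
\begin{equation}\label{eq:split}
\nu(C)=\sum_{C'}\nu(C'),\qquad\nu(C\cap Z)=\sum_{C'}\nu(C'\cap Z).
\end{equation}

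For $C\in\mathcal C_t$, let $F_t(C)$ be the number of failures among the first $t$ steps, and set
\[
\Phi_t=\E_r\sum_{C\in\mathcal C_t}\nu(C)\,(q/2)^{F_t(C)}.
\]
Fix $r_1,\ldots,r_{t-1}$ and $C\in\mathcal C_t$. The weight $\nu(C)$ does not depend on $r_t$. On $C$, the right side of~\eqref{eq:update} at $v_t$ is a fixed nonzero polynomial in $r_t$ of degree at most two. So step $t$ fails with probability at most $2/q$, and contributes a factor of at most $1+(2/q)(q/2)=2$ on average. The first identity in~\eqref{eq:split} now gives $\Phi_t\le2\Phi_{t-1}$, whence $\Phi_T\le2^T$. By the second identity and~\eqref{eq:fail},
\[
\nu(\{f_i\neq0\}\cap Z)=\sum_{C\in\mathcal C_T}\nu(C\cap Z)\le(2/q)^{(T-k)/2}\sum_{C\in\mathcal C_T}\nu(C)\,(q/2)^{F_T(C)}.
\]
Averaging over $r$ completes the proof.
\end{proof}

\subsection{The polytope}

\begin{proof}(Theorem~\ref{thm:general})
Consider the local measures $\mu$ that give weight zero to each event $\{f_i\notin\{0,1\}\}$ and, for each clause of $\varphi$, to the event that it is falsified. They form a polytope with one coordinate for each cell of each view. There are $q^T$ seeds and at most $S3^T$ walks, so for large $S$ the number of coordinates is
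\[
n\le q^{2T}+(S+1)S^3q^{4T+3}+S3^Tq^{4T+1}\le S^{4\ell^2+6\ell+4}.
\]
All views have the same total weight. The constraints are therefore $n$ sign conditions, one bound on the total weight, and homogeneous equations, of which we keep at most $n$ independent ones. This makes at most $3n+1$ inequalities.

Write $p_r(\alpha)=\mu\{H_rf=\alpha\}$. The weights of the first kind of view in~\eqref{eq:views} are the \emph{main} coordinates. To obtain $X$, multiply the main coordinates by $q^{-T/2}$ and all others by $\eta/n$. The main part of a point of $X$ then has squared norm $\E_r\sum_\alpha p_r(\alpha)^2$. The other coordinates contribute at most $\eta$ to the squared distance between any two points of $X$. Clearly $0\in X$. The point mass at a satisfying assignment gives a point $u$ whose main part has norm one, which proves (a).

Fix a point of $X$ with local measure $\mu$. For each $r,\alpha$ and $i$, let $p_{r,i,b}(\alpha)=\mu\{H_rf=\alpha,\ f_i=b\}$ for $b=0,1$. These two numbers add up to $p_r(\alpha)$. Let $w(r,\alpha)\in\{0,1\}^S$ choose, for each $i$, a value $b$ with the larger weight, and put
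\[
\Delta_r(\alpha)=\sum_i\min_b\,p_{r,i,b}(\alpha).
\]

In each view the cells form a group, and we may convolve the weights with themselves. Convolution commutes with passing to a smaller space of forms, so the result $\nu$ is a local measure. As $\FF$ has characteristic two,
\[
\nu\{f_i\ne0,\ H_rf=0\}=\sum_\alpha2\,p_{r,i,0}(\alpha)\,p_{r,i,1}(\alpha)\ge\sum_\alpha p_r(\alpha)\min_b\,p_{r,i,b}(\alpha).
\]
Summing over $i$ and applying Proposition~\ref{pro:hash}, we obtain
\begin{equation}\label{eq:defect}
\E_r\sum_\alpha p_r(\alpha)\,\Delta_r(\alpha)\le\eta.
\end{equation}

Next let $Z=\{H_rf=\alpha\}$ and $w=w(r,\alpha)$. For any seed $r'$, in the view $H_r+H_{r'}^{i-1}+\spn(f_i)$ we have
\[
\mu(Z\cap\{H^i_{r'}f\ne H^i_{r'}w\})\le\mu(Z\cap\{H^{i-1}_{r'}f\ne H^{i-1}_{r'}w\})+\mu(Z\cap\{f_i\ne w_i\}).
\]
Adding these inequalities gives
\begin{equation}\label{eq:chain}
\mu(Z\cap\{H_{r'}f\ne H_{r'}w\})\le\Delta_r(\alpha).
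\end{equation}

Call $(r,\alpha)$ \emph{genuine} if $\Delta_r(\alpha)<p_r(\alpha)$. In that case~\eqref{eq:chain} with $r'=r$ forces $H_rw=\alpha$. Also $w$ satisfies $\varphi$. Indeed, if $w$ falsified a clause, then up to weight zero $f$ would differ from $w$ on one of the variables of that clause, and a union bound within one view would give $p_r(\alpha)\le\Delta_r(\alpha)$. For a pair that is not genuine, $p_r(\alpha)^2\le p_r(\alpha)\Delta_r(\alpha)$. By~\eqref{eq:defect}, a point without genuine pairs thus has squared norm at most $2\eta$. Testing all the assignments $w(r,\alpha)$ proves (b).

Finally let $w^*$ be the only satisfying assignment, and put $\alpha_r=H_rw^*$ and $\lambda_r=p_r(\alpha_r)$. No pair $(r,\alpha)$ with $\alpha\ne\alpha_r$ is genuine. We claim that $\lambda_r-\lambda_{r'}\le\Delta_r(\alpha_r)$ for all $r,r'$. This is immediate if $(r,\alpha_r)$ is not genuine. Otherwise $w(r,\alpha_r)=w^*$, and the claim follows from~\eqref{eq:chain}. Hence
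\[
\Var(\lambda_r)=\E_{r,r'}(\lambda_r-\lambda_{r'})_+^2\le\E_r\,\lambda_r\Delta_r(\alpha_r).
\]
Let $\bar\lambda=\E_r\lambda_r\in[0,1]$. In the main coordinates, the squared distance from our point to $\bar\lambda u\in X$ is
\[
\Var(\lambda_r)+\E_r\sum_{\alpha\ne\alpha_r}p_r(\alpha)^2\le\E_r\sum_\alpha p_r(\alpha)\Delta_r(\alpha)\le\eta.
\]
The other coordinates add at most $\eta$, and (c) follows.
\end{proof}

\section{Symmetric needles}\label{sec:symmetric}

We turn to Theorem~\ref{thm:symmetric}, with a new set of parameters. Let $d$ be the least even integer with $d^\kappa\ge3N$, and put
\[
k=5\kappa+1,\qquad J=2+6\kappa d^2,\qquad q=2^{d^2},\qquad L=d^4.
\]
Let $\FF$ be the field with $q$ elements. Implied constants may depend on $\kappa$, and $d$ is large. Note that $q$ exceeds any quantity of the form $L^{O(d)}$.

We need three lemmas. The first says that few symmetric constraints suffice to bound the energy in the small coordinates of a vector. Its proof is in Appendix~\ref{app:signs}.

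\begin{lemma}\label{lem:signs}
Let $\mathcal S$ be a list of $4D^2\,11^L$ independent uniform vectors in $\{-1,1\}^D$. With probability at least $1-e^{-D}$, every $x\in[-1,1]^D$ such that $|\langle s,x\rangle|\le1$ for all $s\in\mathcal S$ satisfies
\[
\sum_{i:\,|x_i|\le1/L}x_i^2\le37/L.
\]
\end{lemma}

The second lemma expresses satisfiability by pointwise conditions on a multilinear map. It is proved in Appendix~\ref{app:encode}.

\begin{lemma}\label{lem:encode}
In time $2^{O(L)}$ one can compute from $\varphi$ sets $A_a\subseteq\FF^J$, for $a\in(\FF^d)^k$, with the following properties. Each satisfying assignment $w$ determines a $k$-linear map $G_w:(\FF^d)^k\to\FF^J$ such that $G_w(a)\in A_a$ for all $a$. Any $k$-linear map $G$ that is not of this form has $G(a)\in A_a$ for at most a fraction $3k/q$ of the points $a$.
\end{lemma}

Let $\Omega=\FF^J\times(\FF^d)^k$, with points $p=(a_0,a)=(a_0,a_1,\ldots,a_k)$. We call $a_0,\ldots,a_k$ the \emph{slots}. A \emph{$j$-fiber} is a subset of $\Omega$ obtained by fixing all slots except $a_j$. The third lemma is proved in Appendix~\ref{app:agree}.

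\begin{lemma}\label{lem:agree}
Let $E\subseteq\Omega$ have density at least $\ve$. Let $f:E\to\FF$ coincide, on the part of $E$ in each fiber, with a linear function of the free slot. Put $\ve'=(\ve/2)^{6^k}$, and suppose that $q\,(\ve')^{d+1}>2(k+d)$. Then some $(k+1)$-linear form agrees with $f$ on a subset of $E$ whose density in $\Omega$ is at least $\ve'$.
\end{lemma}

\begin{proof}(Theorem~\ref{thm:symmetric})
We work with functions $\phi:\Omega\to\reals$ and the norm $\|\phi\|^2=\E_p\phi(p)^2$. Scaling by the rational number $|\Omega|^{-1/2}$ turns this into the Euclidean norm on $\reals^n$, where $n=|\Omega|=2^{O(L)}$. Let $\chi(z)=(-1)^{{\rm Tr}\,z}$, with ${\rm Tr}$ the trace from $\FF$ to $\FF_2$. On each $j$-fiber, $\phi$ has a Fourier expansion $\sum_\alpha\hat\phi(\alpha)\chi(\alpha\cdot a_j)$, whose coefficients depend on the fiber. For $t\in\FF$, let $t\circ_jp$ be the point obtained from $p$ by multiplying $a_j$ by $t$.

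\smallskip\noindent{\bf Construction.}
Draw $\mathcal S$ as in Lemma~\ref{lem:signs} with $D=q^J$, and pad shorter coefficient vectors with zeros. We assume that the conclusion of the lemma holds, which fails with probability at most $2^{-L}$. Let $V$ be the subspace of functions such that
\begin{enumerate}
\item[(i)] $\phi(t\circ_jp)$ does not depend on $j$, for all $t$ and $p$;
\item[(ii)] on the $0$-fiber determined by $a$, $\hat\phi(\alpha)=0$ whenever $\alpha\notin A_a$.
\end{enumerate}
Let $X_0$ consist of those $\phi\in V$ for which
\begin{enumerate}
\item[(iii)] $\|\phi\|_\infty\le1$, and on every fiber $|\langle s,\hat\phi\rangle|\le1$ for all $s\in\mathcal S$.
\end{enumerate}
With $P$ the orthogonal projection onto $V$, define
\[
X=\{\phi:\ P\phi\in X_0,\ \|\phi-P\phi\|_\infty\le1/L\}.
\]
Then $X\in\F^{m,n}_\infty$ with $2^L\le m\le2^{O(L)}$, its inequalities can be computed in time $2^{O(L)}$, and $X_0\subseteq X\subseteq X_0+B_2(1/L)$.

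If $\varphi$ has a satisfying assignment $w$, put $g^*(p)=a_0\cdot G_w(a)$ and $u=\chi(g^*)$. On every fiber $u$ is a single character. It satisfies (i)--(iii), and $\|u\|=1$.

\smallskip\noindent{\bf Large coefficients.}
Fix $\phi\in X_0$. Call a frequency $\alpha$ \emph{heavy} on a fiber if $|\hat\phi(\alpha)|>1/L$. By Parseval's identity, a fiber has at most $L^2$ heavy frequencies, and the absolute values of their coefficients add up to at most $L$. Let $\psi_j$ be what remains of $\phi$ after the heavy terms are removed on every $j$-fiber. Then $\|\psi_j\|^2\le37/L$ and $\|\psi_j\|_\infty\le L+1$.

For $p\in\Omega$ and $z\in\FF$, define
\[
x_p(z)=\E_t\,\phi(t\circ_jp)\chi(tz),\qquad y_{j,p}(z)=\E_t\,\psi_j(t\circ_jp)\chi(tz).
\]
By (i), $x_p(z)$ does not depend on $j$, and by (iii) it lies in $[-1,1]$. Expanding $\phi$ on the $j$-fiber through $p$ gives
\begin{equation}\label{eq:heavy}
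x_p(z)=\sum_{\alpha\ {\rm heavy}:\ \alpha\cdot a_j=z}\hat\phi(\alpha)+y_{j,p}(z).
\end{equation}
For $t\ne0$ the point $t\circ_jp$ is uniform in $\Omega$. Parseval's identity in $t$ therefore yields
\begin{equation}\label{eq:light}
\E_p\sum_zy_{j,p}(z)^2=\E_{p,t}\,\psi_j(t\circ_jp)^2\le\frac{37}L+\frac{(L+1)^2}q\le\frac{38}L.
\end{equation}

\smallskip\noindent{\bf Energy away from the solution.}
Call $(p,z)$ \emph{stray} if $z\ne g^*(p)$. When $\varphi$ is unsatisfiable, call every pair stray. Call $(p,z)$ \emph{covered} if for every $j$ the sum in~\eqref{eq:heavy} has at least one term. We claim that at most $|\Omega|/L$ pairs are both stray and covered.

Suppose not. On each fiber that has heavy frequencies, select one uniformly and independently. For a covered pair $(p,z)$, with probability at least $L^{-2(k+1)}$ all the $k+1$ frequencies selected on the fibers through $p$ satisfy $\alpha\cdot a_j=z$. For a given $p$ this can happen for at most one $z$. Hence some selection yields a set $E$ of density at least $L^{-2k-3}$ and a function $f:E\to\FF$ that agrees with all the selected linear functions, with $(p,f(p))$ stray for every $p\in E$.

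By Lemma~\ref{lem:agree}, some form $a_0\cdot G(a)$, with $G$ a $k$-linear map, agrees with $f$ on a set of density $\ve'=L^{-O(1)}$. On a $0$-fiber where $G(a)$ is not the selected frequency, this set has density at most $1/q$. Selected frequencies lie in $A_a$ by (ii). So $G(a)\in A_a$ for a fraction at least $\ve'-1/q>3k/q$ of the points $a$. By Lemma~\ref{lem:encode}, $\varphi$ is satisfiable and $G=G_w$ for its unique solution $w$. Then $f(p)=g^*(p)$ for some $p\in E$, a contradiction.

If a pair is not covered, then $x_p(z)=y_{j,p}(z)$ for some $j$. The claim and~\eqref{eq:light} now give
\begin{equation}\label{eq:stray}
\E_p\sum_{z:\,(p,z)\ {\rm stray}}x_p(z)^2\le\frac{1+38(k+1)}L.
\end{equation}
If $\varphi$ is unsatisfiable, the left side equals $\E_{p,t}\,\phi(t\circ_0p)^2\ge\|\phi\|^2/2$. Thus $\|\phi\|^2=O(1/L)$, as required.

\smallskip\noindent{\bf Energy along the solution.}
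In the satisfiable case let $\lambda(p)=x_p(g^*(p))$. On a $j$-fiber we have $g^*=\alpha^*\cdot a_j$ for some $\alpha^*$. Apply~\eqref{eq:heavy} with $z=g^*(p)$. The contribution of $\alpha^*$ is constant on the fiber. The contribution of the other heavy frequencies is at most $L$ in absolute value, and vanishes outside a fraction $L^2/q$ of the fiber. By~\eqref{eq:light}, the variance of $\lambda$ within a $j$-fiber is on average at most $2(38/L+L^4/q)\le77/L$. The Efron--Stein inequality gives $\Var(\lambda)\le77(k+1)/L$. With $\bar\lambda=\E\lambda$, Parseval's identity and~\eqref{eq:stray} yield
\[
\tfrac12\|\phi-\bar\lambda u\|^2\le\E_{p,t}\big[(\phi-\bar\lambda u)(t\circ_0p)^2\big]=\Var(\lambda)+\E_p\sum_{z:\,(p,z)\ {\rm stray}}x_p(z)^2\le\frac{116(k+1)}L.
\]
Since $X\subseteq X_0+B_2(1/L)$, the polytope $X$ is an $O(L^{-1/2})$-needle for $\varphi$.
\end{proof}

\section{Main theorem}\label{sec:main}

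\begin{proof}(Theorem~\ref{thm:main})
Suppose that an efficient estimator $M$ has ratio $\rho\ge1$ on a $\delta$-needle $X$ for $\varphi$, where $\delta^2\le1/(36\rho)$. Put $\sigma=1/\lceil6\sqrt\rho\,\rceil$. By Theorem~\ref{thm:reduction},
\[
R(M,X,\sigma)\le\rho(\sigma^2+\delta^2)\le1/18.
\]
A \emph{trial} runs $M$ on pure noise, finds the maximizer $x$ by linear programming, and accepts if $\|x\|\ge1/2$. It never accepts when $\varphi$ is unsatisfiable. The rounded Gaussian vector can be sampled within total variation distance $e^{-98\rho}/8$ in time polynomial in $\rho$ and the input length. Since $2/\sigma^2\le98\rho$, a trial accepts a satisfiable $\varphi$ with probability at least $e^{-98\rho}/8$.

Given a formula $\varphi_0$ of large length $N$, apply Fact~\ref{fact:vv} independently $O(N)$ times. For each resulting $\varphi$, build a polytope and run $O(e^{98\rho})$ trials. Accept if some trial accepts. Provided each construction fails with probability $o(1/N)$, this decides $\varphi_0$ with bounded error. It remains to choose the parameters, with $\gamma$ as in (H).

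\smallskip\noindent$\bullet$ {\bf Symmetric polytopes.}
Fix $\kappa>12/\gamma$ and use Theorem~\ref{thm:symmetric}. Let $c=1/(36C_\kappa^2)$ and $\rho=L/(36C_\kappa)$. Then $c\ln m\le\rho$ and $\delta^2=1/(36\rho)$. An estimator with ratio $c\ln m$ would decide $\varphi_0$ in time $2^{O(L)}=2^{O(N^{12/\kappa})}$, contrary to (H).

\smallskip\noindent$\bullet$ {\bf General polytopes.}
Pad $\varphi$ with variables forced to zero, so that it has $S=\Theta(N^2)$ variables with $S$ a power of two. Theorem~\ref{thm:general} with $\ell=4$ gives needles with $\delta^2=2/S$ and $n\le S^{92}$. For $c\le1/200$, let $\rho=S^{92c}\ge n^c$. Then $\delta^2\le1/(36\rho)$ for large $N$, and $\rho=O(N^{184c})$. With $c=\gamma/200$ the total time is $2^{O(N^{0.92\gamma})}$, again contrary to (H). The smaller of the two constants $c$ serves for both parts.

For the last assertion take $c=1/200$, and run one trial on one formula $\varphi$. This takes polynomial time. By Theorem~\ref{thm:general}(b), acceptance yields a satisfying assignment of $\varphi_0$. If $\varphi_0$ is satisfiable, this happens with probability at least $\Omega(1/N)\,e^{-O(N^{0.92})}\ge2^{-N^{0.95}}$. Short formulas are solved by exhaustive search. Fact~\ref{fact:drucker} now gives ${\rm NP}\subseteq{\rm coNP/poly}$.
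\end{proof}

\section{Discussions}

\subsection{Computing the minimax risk}

Theorem~\ref{thm:general} also shows that the value of the minimax risk is hard to approximate. Here the reduction is deterministic and polynomial.

\begin{corollary}
For every $\ve>0$, it is NP-hard to approximate $R(X,1)$, $R_T(X,1)$ or $\rad(X)^2$ within a factor $n^{1/8-\ve}$ for polytopes in $\reals^n$ with $O(n)$ facets.
\end{corollary}

\begin{proof}
If $\varphi$ is unsatisfiable, all three quantities are at most $2\eta$. Otherwise $X$ contains a unit segment, and all three are at least the minimax risk of that segment, a positive constant. It remains to note that $(\ell^2-3\ell-2)/(2(4\ell^2+6\ell+4))\to1/8$ as $\ell\to\infty$.
\end{proof}

\subsection{Symmetric bodies close to ellipsoids}

Proposition~\ref{pro:upper} uses the list of facets, and not merely symmetry. Let $X$ be a needle from Theorem~\ref{thm:general}, with $\delta=\sqrt{2\eta}$, and put $Y=X-X+B_2(\delta)$. This body is symmetric, contains $X$, and has a gauge that can be evaluated by convex programming. It lies between $[-u,u]+B_2(\delta)$ and $[-u,u]+B_2(3\delta)$, where $u=0$ in the unsatisfiable case. So $Y$ is within a factor $3\sqrt2$ of an ellipsoid, and $R(Y,\sigma)\le\sigma^2+9\delta^2$. An estimator for $Y$ is also one for $X$, and the proof of Theorem~\ref{thm:main}(b) applies to it. Consequently, a bounded type-2 constant and an efficient gauge do not suffice for the polylogarithmic guarantees of~\cite{n-25}. Some further hypothesis, such as the quadratic maximization oracle used there, is needed.

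\subsection{Scope of the lower bounds}

Our estimators receive the polytope as part of their input, and the time spent examining it is counted. This is essential for our examples, because once the axis of a needle is known, a projection of rank one has risk at most $\sigma^2+\delta^2$. The theorems do not exclude efficient minimax estimators for particular families, such as a given shape constraint. Also, the constant in Theorem~\ref{thm:main}(a) depends on the exponent $\gamma$ in (H).

\section{Conclusion}

Under a worst case complexity assumption, polynomial time costs a factor $\Theta(\log m)$ in minimax risk on symmetric polytopes, and a polynomial factor on general polytopes. Several questions remain.

\begin{enumerate}
\item What is the best exponent for general polytopes? Unless the polynomial hierarchy collapses, it lies between $1/200$ and $1/2$. Is least squares optimal in this sense?
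\item Do the two lower bounds follow from ${\rm NP}\not\subseteq{\rm BPP}$ alone?
\item Is there a fixed sequence of polytopes on which, under a worst case assumption, no polynomial size circuits are nearly minimax?
\item Does a polynomial lower bound hold for the bodies $\{x:\|Ax\|_p\le1\}$ with $1\le p<2$?
\end{enumerate}

\appendix

\section{Proof of Proposition~\ref{pro:upper}}\label{app:upper}

Let $a_1,\ldots,a_m$ be the rows of $A$, and consider the semidefinite program
\[
v=\min\Big\{\sum_i\mu_i+\sigma^2\tr Z:\ \mu\ge0,\ \ 0\preceq Z\preceq\I,\ \ Z+\sum_i\mu_ia_ia_i^T\succeq\I\Big\}.
\]
For feasible $(\mu,Z)$ and $x\in X$, the estimator $Zy$ has risk
\[
\|(\I-Z)x\|^2+\sigma^2\tr Z^2\le x^T(\I-Z)x+\sigma^2\tr Z\le\sum_i\mu_i+\sigma^2\tr Z.
\]
Dropping the constraint $Z\preceq\I$ does not change the value. By duality there is a matrix $\Sigma$ with $0\preceq\Sigma\preceq\sigma^2\I$, $a_i^T\Sigma a_i\le1$ for all $i$, and $\tr\Sigma=v$. A small multiple of $\I$ is dual feasible, so $\log(1/v)$ is bounded by a polynomial in the input length. Hence the ellipsoid method finds a feasible point of value at most $2v$ in polynomial time, and rounding $y$ costs at most another constant factor.

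Put $t=2\ln(48m)$ and give $x$ the prior $\normal(0,\Sigma/t)$. Then $\PP\{x\notin X\}\le2me^{-t/2}=1/24$. Since $\Sigma/t\preceq\sigma^2\I$, the posterior is Gaussian with covariance at least $\Sigma/(2t)$. A centered Gaussian vector $\zeta$ has $\E\|\zeta\|^4\le3(\E\|\zeta\|^2)^2$, so the Paley--Zygmund inequality gives $\PP\{\|\zeta\|^2\ge\frac12\E\|\zeta\|^2\}\ge1/12$. By Anderson's inequality, translating $\zeta$ can only increase the probability of falling outside a centered ball. Thus any estimator has squared error at least $v/(4t)$ with probability at least $1/12$. With probability at least $1/24$ this happens while $x\in X$. Therefore $R(X,\sigma)\ge v/(96t)$, which proves the proposition.

We remark that the projection $P$ onto the eigenspaces of $Z$ with eigenvalue at least $1/2$ satisfies $P\preceq2Z$ and $\I-P\preceq2(\I-Z)$. So a truncated series estimator achieves the same bound up to a factor of two.

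\section{Proof of Lemma~\ref{lem:signs}}\label{app:signs}

Call $x\in[-1,1]^D$ \emph{bad} if it violates the asserted inequality. From the coordinates of a bad $x$ with $|x_i|\le1/L$, we can greedily form $L$ disjoint groups, each with sum of squares between $36/L^2$ and $37/L^2$. For uniform signs $s$, the sum $Y$ of $s_ix_i$ over one group is symmetric and has $\E Y^4\le3(\E Y^2)^2$. By the Paley--Zygmund inequality, $\PP\{Y\ge3/L\}\ge3/32>1/11$. The coordinates outside the groups contribute a nonnegative amount with probability at least $1/2$. By independence,
\[
\PP\{\langle s,x\rangle\ge3\}\ge11^{-L}/2.
\]
Divide $[-1,1]^D$ into $(2D)^D$ cubes of side $1/D$, and fix a bad vector in each cube that contains one. Except with probability $(2D)^De^{-2D^2}\le e^{-D}$, each fixed vector has inner product at least $3$ with some $s\in\mathcal S$. Any bad vector is within $\ell_1$ distance one of a fixed vector, and so has inner product at least $2$ with some $s\in\mathcal S$.

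\section{Proof of Lemma~\ref{lem:encode}}\label{app:encode}

\noindent{\bf Quadratic equations.}
Introduce a variable $w_0$ with $w_0^2=1$, which forces $w_0=1$ in characteristic two. Impose $w_i^2=w_0w_i$ for each Boolean variable. For each clause, let $l_1,l_2,l_3$ be the negations of its literals, each of the form $w_i$ or $w_0+w_i$, with repetitions if the clause is short. Add a new variable $w'$ and the equations $w_0w'=l_1l_2$ and $w'l_3=0$. Pad to $d^\kappa$ variables using $w_i^2=0$, and then to $d^{\kappa+1}$ equations using $0=0$. This gives a system
\begin{equation}\label{eq:quad}
\sum_{i,i'\in[d]^\kappa}K_{e,i,i'}\,w_iw_{i'}=b_e,\qquad e\in[d]^{\kappa+1},
\end{equation}
whose solutions over $\FF$ correspond bijectively to the satisfying assignments.

\smallskip\noindent{\bf Identities between forms.}
A \emph{form on} $I\subseteq[k]$ is a polynomial that is linear in each slot $a_j$ with $j\in I$ and does not involve the other slots. Let $g$ be an expression for a form on $I$, and let $j\ne j'$ belong to $I$. To \emph{contract} these two slots, introduce $d^2$ unknown forms $g_{st}$ on $I\setminus\{j,j'\}$ together with the identity
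\[
g=\sum_{s,t\in[d]}a_{j,s}\,a_{j',t}\,g_{st},
\]
and return the expression $\sum_sg_{ss}$. The identity determines the $g_{st}$ uniquely from $g$.

Split $[k]$ into ordered groups $I_1,\ldots,I_4$ of size $\kappa$ and $I_5$ of size $\kappa+1$. For a group $I$ and a multi-index $i$, let $a_I^i$ be the product of the coordinates that $i$ selects from the slots of $I$. Start with an unknown form $W=\sum_iw_ia_{I_1}^i$. Contracting the slots of $I_1$ one by one with those of $I_3$ in $W\sum_ia_{I_3}^ia_{I_2}^i$ yields an expression for $W'=\sum_iw_ia_{I_2}^i$. Next contract $I_1$ with $I_3$, and $I_2$ with $I_4$, in
\[
W\,W'\sum_{e,i,i'}K_{e,i,i'}\,a_{I_3}^i\,a_{I_4}^{i'}\,a_{I_5}^e,
\]
and require that the result equal $\sum_eb_ea_{I_5}^e$. We have used $1+3\kappa d^2=J/2$ unknown forms. The identities have degree at most two in these unknowns, and their solutions correspond bijectively to those of~\eqref{eq:quad}.

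\smallskip\noindent{\bf Pointwise conditions.}
For an unknown $g$ on $I$, let $m_1=\prod_{j\notin I}a_{j,1}$ and $m_2=\prod_{j\notin I}a_{j,2}$. Represent $g$ by the two $k$-linear forms $G'=m_1g$ and $G''=m_2g$, and add the identity $m_2G'=m_1G''$. Conversely, if two $k$-linear forms satisfy this identity, then $m_1$ divides $G'$, so they arise from a unique form $g$ on $I$. These pairs are the $J$ components of a map $G$.

Substitute $G'/m_1$ for each $g$ in the earlier identities, and multiply each of them by $\prod_{j\in[k]}a_{j,1}^2$ to clear denominators. Together with the added identities, we obtain polynomials $Q_l(a,\alpha)$ with the following property. The $k$-linear maps $G$ for which every $Q_l(a,G(a))$ is the zero polynomial correspond bijectively to the satisfying assignments. These are the maps $G_w$. Define
\[
A_a=\{\alpha\in\FF^J:\ Q_l(a,\alpha)=0\text{ for all }l\}.
\]
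These sets can be listed in time $2^{O(L)}$. For any $k$-linear $G$, each $Q_l(a,G(a))$ has degree at most three in every slot. If $G$ is not one of the $G_w$, one of these polynomials is nonzero, and it vanishes on at most a fraction $3k/q$ of the points.

\section{Proof of Lemma~\ref{lem:agree}}\label{app:agree}

We prove the statement for all $k\ge0$ by induction, with $J,d,q$ fixed. The case $k=0$ is immediate. For $k\ge1$, write points as $(b,v)$, where $v\in\FF^d$ is the last slot. Call $v$ \emph{rich} if its slice of $E$ has density at least $\ve/2$. At least a fraction $\ve/2$ of the $v$ are rich. Put
\[
\beta=(\ve/4)^{6^{k-1}},\qquad\theta=\ve\beta/2.
\]
As $\ve/4\ge(\ve/2)^2$, we have $\beta\ge\theta\ge\beta\theta/2\ge\ve'$. In particular the induction hypothesis applies to each rich slice. It gives a multilinear form $g_v$ and a set $N_v$ of density at least $\beta$, such that $(b,v)\in E$ and $f(b,v)=g_v(b)$ for $b\in N_v$. For other $v$, let $N_v=\emptyset$.

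Let $h(b)=\PP_v\{b\in N_v\}$, so that $\E h\ge\theta$. Write $\omega(v_1,\ldots,v_s)$ for the density of $N_{v_1}\cap\cdots\cap N_{v_s}$. Its mean over independent $v_1,\ldots,v_s$ is $\E h^s$. Since $\E h^{d+1}\ge\theta\,\E h^d$ and $\E h^d\ge\theta^d$, the function
\[
\Psi(v_1,\ldots,v_d)=\E_v\,\omega(v_1,\ldots,v_d,v)-\frac\theta2\,\omega(v_1,\ldots,v_d)
\]
has mean at least $\theta^{d+1}/2>(k+d)/q$. Also $\Psi\le1$, and $d$ random vectors in $\FF^d$ are linearly dependent with probability at most $d/q$. So there is a basis $v_1,\ldots,v_d$ with $\Psi>k/q$. Its members are necessarily rich.

Call $v$ \emph{good} if $\omega(v_1,\ldots,v_d,v)>k/q$. We have
\[
\E_v\,\omega(v_1,\ldots,v_d,v)\le k/q+\PP\{v\text{ is good}\}\,\omega(v_1,\ldots,v_d),
\]
so more than a fraction $\theta/2$ of the $v$ are good. Let $g$ be the multilinear form with $g(\cdot,v_i)=g_{v_i}$ for all $i$. Take a good $v$ and a point $b\in N_{v_1}\cap\cdots\cap N_{v_d}\cap N_v$. Since $f$ coincides with a linear function on the fiber determined by $b$, we get $g_v(b)=g(b,v)$. These two polynomials of degree $k$ in $b$ agree on more than a fraction $k/q$ of the points, and so are equal. Hence $g(b,v)=f(b,v)$ for all good $v$ and all $b\in N_v$. Such pairs have density at least $\beta\theta/2\ge\ve'$.

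\end{document}
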